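\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{theoremMain}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Non-rigidity of a convex surface with three punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth closed convex surface which, after three points are removed, has a smooth non-convex isometric embedding in Euclidean space. So the theorem of Greene and Wu on punctured ovaloids does not extend to nonnegative curvature. We also show that two punctures never suffice, and that an ovaloid stays rigid among embedded surfaces when any compact set of zero length is removed.

\textbf{Keywords:} convex surface; isometric embedding; rigidity; punctured ovaloid
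\end{abstract}

A classical theorem of Cohn-Vossen~\cite{CV} says that an ovaloid, that is, a smooth closed surface in $\mathbb R^3$ with Gauss curvature $K>0$, is determined by its inner metric up to a motion. A.\,V.~Pogorelov~\cite{Pog} proved the same within the class of all closed convex surfaces.

R.\,E.~Greene and H.~Wu~\cite{GW1} showed that an ovaloid keeps this property when finitely many points are removed: every smooth isometric embedding of the punctured surface is the restriction of a motion. In~\cite{GW2} they treated hypersurfaces of higher dimension. For surfaces it is essential to forbid self-intersections, since the round sphere without its poles can be wrapped around a spindle of constant curvature.

Isolated singularities of surfaces of constant positive curvature were described in~\cite{GHM}. Rigidity of nonnegatively curved surfaces with one curve held fixed was studied in~\cite{GS}.

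For closed surfaces, rigidity holds under the condition $K\geqslant0$ just as it does under $K>0$. The question whether every smooth closed convex surface remains rigid after finitely many punctures goes back to the work of Greene and Wu; see also the problem list~\cite{Gh}. We show that the answer is negative even for embeddings, and we find the least number of punctures for which rigidity fails. An isometric embedding of a part of a surface is called \emph{trivial} if it is the restriction of a motion of $\mathbb R^3$, reflections included.

\begin{theoremMain}\leavevmode
\begin{enumerate}
\item There are a smooth closed convex surface $M\subset\mathbb R^3$, points $p_1,p_2,p_3\in M$, and a non-trivial smooth isometric embedding of $M\setminus\{p_1,p_2,p_3\}$ in $\mathbb R^3$. It extends to a homeomorphism of $M$ onto a non-convex surface.

\item Let $M\subset\mathbb R^3$ be any smooth closed convex surface, and let $E\subset M$ be a compact set of zero length. A smooth isometric embedding $f\colon M\setminus E\to\mathbb R^3$ is trivial in each of the following cases:
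\begin{enumerate}
\item $E$ has at most two points;
\item the set $\{K>0\}\subset M$ is connected;
\item $f$ is obtained from the inclusion by a bending through embeddings.
\end{enumerate}
\end{enumerate}
\end{theoremMain}

The non-convex surface in part~1 looks like a cup with three horns on its rim. The punctures lie on the rim between the horns, and near each of them the surface is a cone with total angle $2\pi$. The outside of the cup is locally convex and the inside is locally concave. They meet along planar pieces, which contain the sides of the triangle spanned by the punctures.

For $K>0$ and finite $E$, case~2(b) is the theorem of Greene and Wu. Our proof does not use their result.


\section{Surfaces of nonnegative curvature}

Smooth means $C^\infty$. A \emph{closed convex surface} is the boundary of a compact convex set with interior points, equipped with its inner metric. A set has \emph{zero length} if its one-dimensional Hausdorff measure vanishes. A \emph{bending} is a family of smooth isometric immersions which depends continuously on a parameter in the topology of $C^2$ convergence on compact sets.

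Given an immersion of an oriented surface, we denote by $H$ its mean curvature with respect to a continuous unit normal. Suppose that $K\geqslant0$. Then $H\neq0$ wherever $K>0$. The second fundamental form is nonnegative where $H\geqslant 0$, and it vanishes where $H=0$.

The proof relies on four known results.

\begin{theoremA}[R.~Sacksteder, \cite{Sa}]
Let a complete connected surface with $K\geqslant0$ and $K\not\equiv0$ be smoothly and isometrically immersed in $\mathbb R^3$. Then the immersion is an embedding onto the boundary of a convex set.
\end{theoremA}

\begin{theoremB}[A.\,V.~Pogorelov, \cite{Pog}]
An isometry between the inner metrics of two closed convex surfaces in $\mathbb R^3$ is the restriction of a motion.
\end{theoremB}

\begin{theoremC}[P.~Hartman and L.~Nirenberg, \cite{HN}; W.\,S.~Massey, \cite{Ma}]
Let $V$ be a smooth immersed surface in $\mathbb R^3$ with $K\equiv0$, and let $H(x)\ne0$. Then the maximal geodesic of $V$ through $x$ in the asymptotic direction is straight in $\mathbb R^3$. Along it $H\neq0$, and $1/H$ is an affine function of arc length.
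\end{theoremC}

\begin{theoremD}[Z.~Janiszewski, see \cite{Ne}]
Let two compact subsets of the two-sphere have empty or connected intersection. If neither of them separates two given points, then their union does not separate these points.
\end{theoremD}

We also need the fact that sets of zero length do not affect the inner metric. A statement of this kind is used in~\cite{Zh} for surfaces in hyperbolic space. We include a short proof.

\begin{lemma}
Let $Z$ be a compact set of zero length on a closed convex surface $S$. Then $S$ is the completion of $S\setminus Z$ in the inner metric of the latter. If $U\subset S$ is open and connected, then $U\setminus Z$ is connected.
\end{lemma}

\begin{proof}
Identify $S$ with the unit sphere by central projection, which is bi-Lipschitz. Cover $Z$ by finitely many open round discs, each meeting $Z$, with sum of radii less than $\delta$. Two discs whose closures meet can be replaced by one without increasing this sum, so we may assume that the closures are disjoint.

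Take a path with ends outside $Z$. For small $\delta$ the ends lie outside the closed discs. For each disc in turn, replace the part of the path between its first and last points in the closed disc by an arc of the boundary circle. The new path avoids $Z$, lies within $O(\delta)$ of the old one, and is longer by at most $O(\delta)$. Since $S\setminus Z$ is dense, both assertions follow.
\end{proof}


\section{Proof of the theorem}

We prove part~1 in Steps 1--5 and part~2 in Steps 6--8. Both surfaces of part~1 will be glued from six mirror copies of a single disc. Let $e_1,e_2,e_3$ be the standard basis, and put
$$
e=\Bigl(\tfrac{\sqrt3}2,\tfrac12,0\Bigr),\qquad o=\Bigl(-\tfrac12,\tfrac{\sqrt3}2,0\Bigr).
$$
A bar over a vector denotes its orthogonal projection to the plane $e^\perp$. Polar angles in this plane are measured from $o$ towards $e_3$.

\medskip
\noindent\textbf{Step 1. A spherical curve.}
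Consider the unit vectors
$$
A=\Bigl(\tfrac{\sqrt3}2,0,-\tfrac12\Bigr),\qquad Q=\tfrac1{\sqrt8}\bigl(\sqrt3,2,1\bigr),\qquad B=(0,0,-1).
$$
Since $\langle A,Q\rangle=-\langle Q,B\rangle$, the broken geodesic $AQB$ on the unit sphere has length $\pi$. Its side $AQ$ contains the point $e=A/2+Q/\sqrt2$. Together with its mirror image in the plane $x_2=0$, it forms a spherical quadrilateral.

Round off the four corners, keeping the mirror symmetry. That is, in the gnomonic chart centred at a corner, replace a small neighbourhood of the corner by a smooth convex arc. At $A$ and $B$ take this arc to be straight near the mirror. Let $\omega$ be the half of the resulting curve lying in $x_2\geqslant0$.

We can arrange that $\omega$ has length exactly $\pi$. Indeed, before rounding, move $B$ to $(\sin\beta,0,-\cos\beta)$. The length of $AQB$ is strictly decreasing in $\beta$ near $0$, and the rounding can be made continuous in $\beta$. The intermediate value theorem then gives a curve of length $\pi$ for which $|\beta|$ and the rounded arcs are as small as we please. Several strict inequalities below hold because they are small enough.

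Parametrize $\omega$ by arc length $\sigma\in[0,\pi]$, starting near $A$. It is geodesic near both ends, and
$$
\omega_2(0)=\omega_2(\pi)=0,\qquad \omega_2>0 \text{ on }(0,\pi),\qquad \omega'(0)=e_2,\qquad\omega'(\pi)=-e_2 .
$$
Let $[\sigma_1,\sigma_2]$ be the maximal interval on which $\omega$ is a geodesic passing through $e$, and let $\omega(\sigma_0)=e$. Put
$$
k=\det(\omega,\omega',\omega''),\qquad n=\det(\omega,\omega',e),\qquad y=\langle\omega,e\rangle .
$$
The turns at $A$, $Q$, $B$ have the signs of
$$
\det(A,e_2,Q)>0,\qquad\det(A,Q,B)<0,\qquad\det(Q,B,-e_2)<0 .
$$
So $k\geqslant0$ on $[0,\sigma_1]$ and $k\leqslant0$ on $[\sigma_2,\pi]$, and $k$ does not vanish identically on either interval. We claim that
\begin{equation}\label{n}
n>0\ \text{ on }[0,\sigma_1),\qquad n<0\ \text{ on }(\sigma_2,\pi].
\end{equation}
The gnomonic charts at $A$ and at $Q$ both contain $e$. In each of them we see a convex arc of total turn less than $\pi$, which continues into a straight segment containing $e$. Hence $e$ lies strictly on the inner side of every other tangent line of the arc. This proves~\eqref{n} on these two arcs. On the side $QB$ it follows from $\det(Q,B,e)<0$. On the last arc, $\omega\times\omega'$ is close to a unit vector in the cone spanned by $Q\times B$ and $B\times(-e_2)$, and we also have $\det(B,-e_2,e)<0$. The claim is proved.

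Since $\omega''+\omega=k\,\omega\times\omega'$, we obtain
\begin{equation}\label{y}
y''+y=kn\geqslant0,
\end{equation}
with strict inequality somewhere on the short interval $(0,\sigma_1)$.

\medskip
\noindent\textbf{Step 2. A curve on the cone over $\omega$ and its development.}
Put $\eta=(\cos\sigma,\sin\sigma,0)$ and $w=y\eta+y'\eta'$. Then $|w|^2=y^2+y'^2\leqslant1$ and $w'=(y''+y)\eta'$. The points
$$
w(0)=\bigl(y(0),\tfrac12,0\bigr),\qquad w(\pi)=\bigl(-y(\pi),\tfrac12,0\bigr)
$$
are distinct, because $y(0)+y(\pi)$ is close to $\langle A+B,e\rangle=3/4$. So their midpoint $a$ satisfies $|a|<1$. Define
$$
b=\sqrt{1-|a|^2},\qquad \nu=w-a,\qquad F=\langle\nu,\eta\rangle=y-\langle a,\eta\rangle .
$$
The number $F(0)=F(\pi)$ is close to $3/8$. Also $F'=\langle\nu,\eta'\rangle$, so $|F'|\leqslant2$ and $F'(0)=F'(\pi)=0$. By~\eqref{y},
$$
F(\sigma)=F(0)\cos\sigma+\int_0^\sigma\sin(\sigma-s)\,(y''+y)(s)\,ds>0\qquad\text{for }\sigma\leqslant\pi/2 .
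$$
The same formula written from the other end gives $F>0$ for $\sigma>\pi/2$.

We can therefore define a plane curve $c=\eta/F$ and a space curve $d=\omega/F$. They are regular and satisfy
\begin{equation}\label{cd}
|c|=|d|,\qquad|c'|=|d'|,\qquad\langle d,e\rangle=\langle c,a\rangle+1 .
\end{equation}
Moreover,
\begin{equation}\label{nu}
\langle c,\nu\rangle=1,\qquad\langle c',\nu\rangle=0,\qquad\langle c'',\nu\rangle\leqslant0,\qquad\langle a,\nu\rangle<b^2 .
\end{equation}
The second relation holds since $\nu'\perp c$. The third follows from $\langle c'',\nu\rangle=-\langle c',\nu'\rangle=-(y''+y)/F$, and the fourth from $\langle a,w\rangle<1$.

From now on we parametrize $c$ and $d$ by their common arc length $t\in[0,T]$, and we let $t_i$ correspond to $\sigma_i$. On an interval where $\omega$ is geodesic, $\nu$ is constant, $c$ is straight, and $d$ is congruent to $c$. In particular both curves are straight near their ends, with velocity $e_2$ at $t=0$ and $-e_2$ at $t=T$. Extend them by straight rays to all $t\in\mathbb R$, keeping $\nu$ constant on each ray. Since $\langle a,e_2\rangle=\langle e,e_2\rangle=1/2$, the relations~\eqref{cd} and~\eqref{nu} hold for all $t$. We have $c_2=d_2=t$ on the first ray and $c_2=d_2=T-t$ on the second.

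We record two properties of $d$. First, $\bar d$ vanishes only at $t_0$. The polar angles of $\bar A$, $\bar Q$, $\bar B$ are $\alpha-\pi$, $\alpha$, $-\pi/2$, where $\alpha=\arctan(2/\sqrt3)$. On $[0,T]$ the derivative of the polar angle $\theta$ of $\bar d$ has the sign of $n$. Along both rays $\bar d$ goes to infinity in the direction $-o$, at a constant negative height. Thus $\theta$ takes values in $(-\pi,\alpha]$, and
\begin{equation}\label{theta}
\begin{aligned}
&\theta\text{ strictly increases on }(-\infty,t_1], &&\theta=\alpha-\pi\text{ on }[t_1,t_0),\\
&\theta\text{ strictly decreases on }[t_2,\infty), &&\theta=\alpha\text{ on }(t_0,t_2],\qquad\theta(T)>\alpha-\pi .
\end{aligned}
\end{equation}

Second, let $R=1/F(0)=1/F(\pi)$. On $[0,t_1]$ the curve $d$ is close to $RA$, on $[t_1,t_0]$ its third coordinate goes linearly to zero, and $d(T)$ is close to $RB$. Hence
\begin{equation}\label{height}
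d_3\geqslant-0.6R\ \text{ for }t\leqslant t_0,\qquad d_3\leqslant-0.9R\ \text{ for }t\geqslant T .
\end{equation}

\medskip
\noindent\textbf{Step 3. Two isometric surfaces.}
Choose a smooth nondecreasing function $\tau(u)$, $u\geqslant0$, which is zero on $[0,3]$, positive for $u>3$, and equal to $1/b$ for $u\geqslant4$. Let $\rho$, $m$, $z$ vanish at $u=0$ and satisfy
$$
\rho'=1-b^2\tau^2,\qquad m'=2\tau^2,\qquad z'=2\tau .
$$
For $u\leqslant3$ we have $\rho=u$ and $m=z=0$. For $u\geqslant3$ we have $3\leqslant\rho\leqslant4$, and for $u\geqslant4$ the function $\rho$ equals a constant $\rho_*$. The derivatives $\rho'$ and $m'$ are nonnegative and never vanish together. For $u>0$ and $t\in\mathbb R$ put
\begin{equation}\label{XY}
X=\rho(u)\,c(t)+m(u)\,a+z(u)\,e_3,\qquad Y=\rho(u)\,d(t)+m(u)\,e .
\end{equation}
For $a=0$, formulas of this type give the classical bendings of K.\,M.~Peterson; see~\cite{IRT} for a modern account. The vector $a$ is what will allow the two mirrors to meet at the angle $\pi/3$.

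By~\eqref{cd} we have $|X_t|=|Y_t|$, $\langle X_u,X_t\rangle=\langle Y_u,Y_t\rangle$, and
$$
|Y_u|^2-|X_u|^2=2\rho'm'+b^2m'^2-z'^2=0 .
$$
So $X$ and $Y$ have the same first fundamental form. It is nondegenerate. Indeed, $X_t\neq0$ is orthogonal to both $e_3$ and $\nu$, whereas $\langle X_u,e_3\rangle>0$ if $\tau>0$, and $\langle X_u,\nu\rangle=1$ if $\tau=0$.

By~\eqref{nu}, the nonzero vector
$$
N=2\tau\nu-\bigl(1-b^2\tau^2+2\tau^2\langle a,\nu\rangle\bigr)e_3
$$
is normal to $X$, and
\begin{gather*}
\langle X_{ut},N\rangle=0,\qquad\langle X_{tt},N\rangle=2\rho\tau\langle c'',\nu\rangle\leqslant0,\\
\langle X_{uu},N\rangle=2\tau'\bigl(2\tau^2\langle a,\nu\rangle-b^2\tau^2-1\bigr)\leqslant2\tau'(b^2\tau^2-1)\leqslant0 .
\end{gather*}
Hence the common metric has $K\geqslant0$.

\medskip
\noindent\textbf{Step 4. Gluing.}
The condition $Y_2\geqslant0$ means that
$$
-\frac m{2\rho}\leqslant t\leqslant T+\frac m{2\rho}.
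$$
Fix a number $h$ larger than the supremum of $\langle Y,e\rangle$ over the part $u\leqslant4$ of this region. Let $\Delta$ be the set
$$
\{\,Y_2\geqslant0,\ \langle Y,e\rangle\leqslant h\,\}
$$
with one point $p$ added at $u=0$, and put $X(p)=Y(p)=0$.

For $u\geqslant4$ we may use $m$ as a coordinate in place of $u$. There $\Delta$ is given by
$$
\max\{m(4),\,-2\rho_*t,\,2\rho_*(t-T)\}\leqslant m\leqslant h-\rho_*\langle d(t),e\rangle .
$$
Where the lower bound equals $m(4)$, the upper bound is strictly larger. As $t$ moves away from this interval, the lower bound grows with slope $2\rho_*$ and the upper bound with slope $\rho_*/2$, so they meet once on each side. Thus $\Delta$ is a closed disc with two corners. It is bounded by the arc $\Gamma_1=\{Y_2=0\}$, which contains $p$, and the arc $\Gamma_2=\{\langle Y,e\rangle=h\}$.

Near $\Gamma_1\setminus\{p\}$ the curves $c$ and $d$ are straight and parallel to $e_2$, and $X_2=Y_2$. With $s=Y_2$ we get
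\begin{equation}\label{side1}
X=X^1(u)+se_2,\qquad Y=Y^1(u)+se_2,
\end{equation}
where the curves $X^1$ and $Y^1$ lie in the plane $x_2=0$.

Put $\hat e=a+be_3$; this is a unit vector. For $u\geqslant4$ we have $X_u=m'\hat e$ and $Y_u=m'e$, and by~\eqref{cd} the difference $\langle X,\hat e\rangle-\langle Y,e\rangle$ is a constant, which we write as $\hat h-h$. So near $\Gamma_2$, with $r=\langle Y,e\rangle-h$,
\begin{equation}\label{side2}
X=X^2(t)+r\hat e,\qquad Y=Y^2(t)+re,
\end{equation}
where $X^2$ lies in the plane $\langle x,\hat e\rangle=\hat h$ and $Y^2$ lies in the plane $\langle x,e\rangle=h$.

We have found a pair of mirrors for each of the maps $X$ and $Y$. Since $\langle e_2,\hat e\rangle=\langle e_2,e\rangle=1/2$, the mirrors of each pair meet at the angle $\pi/3$ and generate a dihedral group of order six. Near a corner of $\Delta$ both~\eqref{side1} and~\eqref{side2} hold. There each map is an isometry onto a plane sector of angle $\pi/3$, perpendicular to the common line of its mirrors.

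Glue six copies of $\Delta$ in a cycle, alternately along $\Gamma_1$ and $\Gamma_2$. The result is a sphere $S$, on which the copies of $p$ give three points. Extend $X$ and $Y$ to $S$ by reflections in their respective mirrors. Across the seams we use the charts $(u,s)$ and $(t,r)$, in which~\eqref{side1} and~\eqref{side2} remain valid for both signs of $s$ and $r$. At each of the two corners, six sectors form a plane disc. Hence $X$ and $Y$ are smooth immersions with the same metric outside the three points.

Near $p$ the map $X=u\,c(t)$ is a bijection onto a neighbourhood of the origin in the half-plane $x_3=0$, $x_2\geqslant0$. After reflection it covers a full plane neighbourhood, and we use it as a chart. Then $X$ is a smooth immersion of the whole sphere, with $K\geqslant0$. By Theorem~A it is an embedding onto a smooth closed convex surface $M$.

Let $p_1,p_2,p_3\in M$ be the images of the three points, and put $f=Y\circ X^{-1}$. This map is continuous on $M$, and it is a smooth isometric immersion of $M\setminus\{p_1,p_2,p_3\}$. For $u<3$ the surface $Y$ is a piece of the cone over $\omega$. Since $k$ changes sign, so does the mean curvature of $f$. Therefore $f$ is non-trivial and the surface it defines is not convex.

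\medskip
\noindent\textbf{Step 5. Absence of self-intersections.}
By the definition of $\Delta$, its image under $Y$ lies in the dihedral angle $\{x_2\geqslant0,\ \langle x,e\rangle\leqslant h\}$. This angle is a fundamental domain of the reflection group, and the preimages of its faces are exactly $\Gamma_1$ and $\Gamma_2$. So it suffices to show that $Y$ is injective on $\Delta$.

On $[t_1,t_2]$ we have $d(t)=|d(t_0)|e+(t-t_0)v$, with $v$ not parallel to $e$. There
\begin{equation}\label{flat}
Y=\bigl(\rho\,|d(t_0)|+m\bigr)e+\rho\,(t-t_0)v .
\end{equation}
The first coefficient is positive and strictly increasing in $u$, so $Y$ is injective on the strip $t_1\leqslant t\leqslant t_2$. From~\eqref{flat} and $\bar Y=\rho\,\bar d$ we also see that $Y$ vanishes only at $p$.

Now let $Y(u,t)=Y(\tilde u,\tilde t)$, where $t\leqslant\tilde t$ do not both lie in $[t_1,t_2]$. Then $\rho(u)\bar d(t)=\rho(\tilde u)\bar d(\tilde t)\neq0$. If $t=\tilde t$, it follows that $\rho(u)=\rho(\tilde u)$, then that $m(u)=m(\tilde u)$, and so $u=\tilde u$.

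If $t<\tilde t$, then $\theta(t)=\theta(\tilde t)$, and~\eqref{theta} forces $t<t_0$ and $\tilde t>T$. A point of $\Delta$ with $\tilde t>T$ has $m(\tilde u)>0$, and hence $\rho(\tilde u)\geqslant3$. Since $\rho(u)\leqslant4$ and $Y_3=\rho\,d_3$, the inequalities~\eqref{height} give
$$
Y_3(u,t)\geqslant-2.4R>-2.7R\geqslant Y_3(\tilde u,\tilde t),
$$
a contradiction. Thus $f$ is a homeomorphism of $M$ onto its image, and part~1 is proved.

\medskip
We turn to part~2. Let $M$, $E$, $f$ be as stated there, and let $H$ be the mean curvature of $f$. By the Lemma, $f$ extends to a Lipschitz map of $M$, which we also denote by $f$. The set $Z=f(E)$ is compact and has zero length.

\medskip
\noindent\textbf{Step 6. If $H\geqslant0$ on $M\setminus E$, then $f$ is trivial.}
The compact set $E'=f^{-1}(Z)$ has zero length, because $f$ is locally bi-Lipschitz outside $E$. The map $f\colon M\setminus E'\to\mathbb R^3\setminus Z$ is a proper injective immersion, and $M\setminus E'$ is connected by the Lemma. So its image $\Sigma$ is a connected properly embedded surface in $\mathbb R^3\setminus Z$.

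The projection of $Z$ to any line has measure zero. Hence almost every translate of a finite union of triangles misses $Z$. In particular, $\mathbb R^3\setminus Z$ is connected and simply connected, and $\Sigma$ divides it into two components, one on each side. Let $\Omega$ be the component towards which $\Sigma$ curves. Near every point of $\Sigma$ it is the strict epigraph of a convex function.

We show that the closure of $\Omega$ is convex, following the proof of the Tietze--Nakajima theorem. Let $q_0,\dots,q_l$ be the vertices of a polygonal line in $\Omega$. After an arbitrarily small translation, all the triangles $q_0q_iq_{i+1}$ miss $Z$. Suppose that $[q_0,q_i]\subset\Omega$ but $[q_0,q_{i+1}]\not\subset\Omega$, and let $q$ be the first point of $[q_i,q_{i+1}]$ with $[q_0,q]\not\subset\Omega$. This segment lies in the closure of $\Omega$, has its ends in $\Omega$, and meets $\Sigma$. Near its first point on $\Sigma$, its height above the graph is a nonnegative concave function with an interior zero. Such a function vanishes identically, which contradicts the choice of the first point. By induction $[q_0,q_l]\subset\Omega$, and convexity of the closure follows.

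The boundary $M'$ of this convex set satisfies $\Sigma\subset M'\subset\Sigma\cup Z$. It is compact, so it is a closed convex surface. The map $f$ is an isometry of $M\setminus E'$ onto $M'\setminus Z$. By the Lemma it extends to an isometry of $M$ onto $M'$, and by Theorem~B it is trivial.

\medskip
\noindent\textbf{Step 7. Cases (b) and (c).}
In both cases the normal can be chosen so that $H>0$ on $\{K>0\}\setminus E$. In case~(b) this set is connected by the Lemma. In case~(c) the mean curvature at a point with $K>0$ cannot pass through zero during the bending. By Step~6 it remains to show that the open set $\{H<0\}$ is empty.

Suppose it is not. It lies in the interior $V$ of the set $\{K=0\}\setminus E$. In $\{H<0\}$ take a short smooth arc $\gamma(s)$, $s\in J$, transversal to the asymptotic directions. Let $v(s)$ be a smooth unit vector field along the images of these directions, and put
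$$
\Phi(s,r)=f(\gamma(s))+r\,v(s).
$$
By Theorem~C the geodesic through $\gamma(s)$ in the asymptotic direction has a straight image while it stays in $V$. Since $f$ is bounded, the geodesic leaves $V$ at finite times $r_-(s)<0<r_+(s)$. Between these times $1/H$ is affine and negative, so $H$ is bounded above by a negative constant. On the other hand, a point outside $V\cup E$ is a limit of points with $K>0$, and so has $H\geqslant0$. Thus both exit points belong to $E$, that is, $\Phi(s,r_\pm(s))\in Z$.

The vector $\Phi_s\times\Phi_r$ is affine in $r$ and nonzero at $r=0$. So it is nonzero at one of the values $r_\pm(s)$ at least. Hence the set of regular points of $\Phi$ that are mapped into $Z$ projects onto the whole interval $J$. But this set has zero length, since $\Phi$ is locally bi-Lipschitz near its regular points. This contradiction settles cases~(b) and~(c).

\medskip
\noindent\textbf{Step 8. Case (a).}
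Choose a line $\ell$ containing $Z$, and put $L=f^{-1}(\ell)$.

Let $\Pi$ be a plane through $\ell$, and let $U$ be a component of $M\setminus f^{-1}(\Pi)$. We first show that $H$ does not change sign on $U$. We use the known device of sending the plane to infinity (compare~\cite{AG}). Choose coordinates in which $\Pi=\{x_3=0\}$ and $x_3>0$ on $f(U)$. For large $\lambda$, the distance from $f$ to the point $(0,0,-\lambda)$ attains its maximum over the closure of $U$ at a point of $U$, and there $K>0$.

Compose $f|_U$ with the projective map $x\mapsto(x_1,x_2,1)/x_3$. Since $U$ contains no punctures and $f(\partial U)\subset\Pi$, we get a proper, and hence complete, smooth immersion. A projective map multiplies the second fundamental form by a nowhere vanishing function. So Theorem~A applies to the new immersion, and it shows that either $H\geqslant0$ on $U$ or $H\leqslant0$ on $U$. Since $H\not\equiv0$ on $U$, this assigns a definite sign to $U$.

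Next let $x\in M\setminus L$. Take two planes $\Pi$, $\Pi'$ through $\ell$ that miss $f(x)$, and let $U$, $U'$ be the corresponding components containing $x$. We claim that their signs agree. Otherwise the second fundamental form vanishes on the component $W$ of $x$ in $M\setminus f^{-1}(\Pi\cup\Pi')$. Then $f(W)$ lies in a plane, and it is both open and closed in the intersection of this plane with an open dihedral angle. That intersection is connected and unbounded, whereas $f$ is bounded. This proves the claim. We obtain a locally constant function $\varepsilon\colon M\setminus L\to\{\pm1\}$ with $\varepsilon H\geqslant0$.

Finally, we show that $M\setminus L$ is connected. Fix two of its points. All fibres of $f$ are finite, and those over points outside $Z$ have at most one element. By compactness, we can cut a segment of $\ell$ containing $f(L)$, at points outside $Z$, into consecutive closed intervals $J_1,\dots,J_l$ so short that each $f^{-1}(J_i)$ lies in a finite union of disjoint closed discs missing the two points. Then no set $f^{-1}(J_i)$ separates these points, and each of them meets the union of the preceding ones in at most one point. By Theorem~D and induction, $L$ does not separate the two points.

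So $\varepsilon$ is constant, and we may take $\varepsilon=1$. Since $f$ is an immersion outside $E$, the set $M\setminus L$ is dense. Hence $H\geqslant0$ on $M\setminus E$, and $f$ is trivial by Step~6. \qed


\end{document}
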